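\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}

\newcommand{\tclub}{\mbox{\textsc{2-Club}}\xspace}
\newcommand{\csel}{\textsc{Circuit Selection}\xspace}
\newcommand{\csat}{\textsc{Circuit SAT}\xspace}
\newcommand{\T}{\mathcal{T}}
\newcommand{\decprob}[3]{%
\begin{center}\begin{minipage}{0.9\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{Tight Bounds for the 2-Club Problem:\\ $h$-Index and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \tclub problem asks whether an $n$-vertex graph has an induced subgraph with diameter at most two and at least $\ell$ vertices. Hartung, Komusiewicz, Nichterlein, and Such\'y solved it in $O(n^{2^k+3})$ time for every fixed \emph{$h$-index}~$k$, proved W[1]-hardness for this parameter, and proved NP-hardness for constant \emph{degeneracy}. We give tight versions of all three results. First, we solve \tclub in $f(k)\cdot n^{\mu(k)+1}$ time, where $\mu(k)=\binom{k-1}{\lfloor k/2\rfloor-1}$. This exponent is optimal for every $k\ge7$ if and only if satisfiability of general Boolean circuits cannot be decided exponentially faster than by exhaustive search. For $2\le k\le6$ it can be improved. Second, \tclub is W[P]-complete for the parameter $h$-index. Third, it is polynomial-time solvable for degeneracy three and NP-hard for degeneracy four. Finally, we answer a question of Hartung et al.\ by showing that \tclub is fixed-parameter tractable with respect to the $h$-index on graphs of constant degeneracy.
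\end{abstract}

\section{Introduction}
A community in a social or biological network is rarely a clique, but its members are usually close to each other. Mokken~\cite{Mok79} modeled such groups as \emph{$s$-clubs}, the vertex sets that induce a subgraph of diameter at most~$s$. We study the first case that differs from cliques.

\decprob{2-Club}{An undirected graph $G=(V,E)$ and $\ell\in\mathbb N$.}{Does $G$ have a 2-club with at least $\ell$ vertices?}

Many real networks are sparse and have only few vertices of large degree. The \emph{degeneracy} and the \emph{$h$-index} measure these two properties. Our aim is to determine precisely how much they help in finding 2-clubs.

\subsection{Related Work}
\tclub is NP-hard~\cite{BBT05}. It is fixed-parameter tractable with respect to~$\ell$ and to the maximum degree~\cite{SKMN12}. The closest earlier work is that of Hartung, Komusiewicz, Nichterlein, and Such\'y~\cite{HKNS}. For $h$-index~$k$ they give an algorithm with running time $O(2^{k^4}n^{2^k}n^2m)$, which is $O(n^{2^k+3})$ for fixed~$k$. They prove W[1]-hardness and exclude $n^{o(k)}$ time under the exponential time hypothesis (ETH), which leaves an exponential gap in the exponent. They also prove NP-hardness for degeneracy five (the result is quoted with the value six in~\cite{KNNP}). They ask whether W[1]-hardness for the $h$-index persists when the degeneracy is constant.

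Later, Kumar~\cite{Kum19} proved NP-hardness for distance two to 2-club cluster graphs. Jacob, Majumdar, and Sakhuja~\cite{JMS25} gave an algorithm with exponent $2^{O(k)}$ for a variant with triangle constraints. We know of no improvement of the above bounds for \tclub itself.

Subexponential algorithms for 3-SAT were announced in October 2026 (see~\cite{MIT26,Ring26}), so we use neither the ETH nor its strong form. Instead, we relate \tclub in both directions to the satisfiability of unrestricted circuits, for which we know of no comparable algorithm.

\subsection{Structural Parameters}
The \emph{$h$-index} of a graph is the largest $k$ such that at least $k$ vertices have degree at least~$k$. Thus, if the $h$-index is at most~$k$, then at most $k$ vertices have degree greater than~$k$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbors. The least such~$d$ is the \emph{degeneracy}, and it never exceeds the $h$-index. For $k\ge2$ we set
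\[
\mu(k):=\binom{k-1}{\lfloor k/2\rfloor-1}=\Theta\bigl(2^k/\sqrt k\bigr).
\]
The values for $k=2,\dots,8$ are $1,1,3,4,10,15,35$.

\subsection{Our Contribution}
Table~\ref{tab} gives an overview. In Section~\ref{sec:h} we prove our main result, Theorem~\ref{thm:main}. We solve \tclub in $f(k)\cdot n^{\mu(k)+1}$ time, and we show that a smaller exponent for even one $k\ge7$ would give an exponential speed-up for \csat. Conversely, any such speed-up lowers the exponent for all large~$k$. Hence the hypothesis behind our lower bound is necessary. For $k=7$, for example, the exponent drops from $131$ to~$16$. The same reduction shows W[P]-completeness. The range $k\ge7$ cannot be extended, since $O(n^{\mu(k)})$ time suffices for $2\le k\le6$. We do not determine the best exponent for $k\in\{4,5,6\}$.

In Section~\ref{sec:deg} we show that NP-hardness begins exactly at degeneracy four. In Section~\ref{sec:both} we combine the two parameters and answer the question of~\cite{HKNS}: the exponent can be bounded in terms of the degeneracy alone.

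\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\hline
 & Hartung et al.~\cite{HKNS} & This work\\
\hline
$h$-index $k$: exponent achieved & $2^k+3$ & $\mu(k)+1$\\
$h$-index $k$: exponent needed & not $o(k)$ (ETH) & $\mu(k)+1$ (Circuit-SETH, $k\ge7$)\\
$h$-index as parameter & W[1]-hard & W[P]-complete\\
the same, constant degeneracy & open & fixed-parameter tractable\\
degeneracy & NP-hard for five & in P for three, NP-hard for four\\
\hline
\end{tabular}
\caption{Previous and new results for \tclub.}\label{tab}
\end{table}

Our algorithms build on the conflicts between neighborhood classes and on the cleaning step of~\cite{HKNS}. The new point is that one unrestricted guess per \emph{component} of the conflict graph suffices, and that extremal set theory bounds the number of components. Our main reduction takes from~\cite{HKNS} the idea that a vertex may need a particular neighbor to reach a high-degree vertex, and develops it into a simulation of monotone circuits. Encoding many objects by subsets of a small set is a known technique, used for example by Foucaud et al.~\cite{FGK}. So is grouping Boolean variables into blocks~\cite{ADF95,PW10}.

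\subsection{Preliminaries}
Graphs are simple and undirected, with $n$ vertices and $m$ edges. Algorithms are deterministic and run on a word RAM. The \emph{type} of a vertex $v\notin X$ with respect to a vertex set~$X$ is $N(v)\cap X$.

Let $X\subseteq P\subseteq V$ and $U\subseteq V\setminus P$. To \emph{peel} $(X,P,U)$ means to start with $W=P\cup U$ and to delete from $W$, as long as possible, a vertex of~$U$ whose distance in $G[W]$ to some vertex of~$X$ exceeds two.

\begin{obs}\label{obs:peel}
Suppose that each vertex of $U$ has a common neighbor in $X$ with every other vertex of $(P\cup U)\setminus X$. If $S$ is a 2-club with $P\subseteq S\subseteq P\cup U$, then peeling yields a 2-club $W\supseteq S$.
\end{obs}
\begin{proof}
By induction, no vertex of $S$ is deleted. Hence any two vertices of $P$ are within distance two in $G[W]$. A surviving vertex of $U$ is within distance two of each vertex of $X$ because it survived, and of all other vertices by assumption.
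\end{proof}

We use three classical results on set systems.
\begin{itemize}
\item \emph{Katona~\cite{Kat73}; Kleitman and Spencer~\cite{KS73}.} Let $T_1,\dots,T_c$ be subsets of a $k$-element set, $k\ge2$. If for all $i\ne j$ both $T_i$ and its complement intersect both $T_j$ and its complement, then $c\le\mu(k)$.
\item \emph{Bollob\'as~\cite{Bol65}.} If finite sets satisfy $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $\sum_i\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le1$.
\item \emph{Erd\H os and Rado~\cite{ER60}.} Among more than $j!\,(t-1)^j$ distinct $j$-element sets there are $t$ that form a \emph{sunflower}, that is, all their pairwise intersections are equal.
\end{itemize}

\csat asks whether a Boolean circuit with $p$ inputs and size $s\ge p$ is satisfiable. Let $\sigma\in[0,1]$ be the infimum of all $\delta\ge 0$ for which it is solvable in $2^{\delta p}s^{O(1)}$ time. The \emph{Circuit-SETH} (see Lampis~\cite{Lam24}) states that $\sigma=1$.

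The class W[P] contains W[1]. It consists of the problems solvable in $f(k)\cdot n^{O(1)}$ time with $g(k)\log n$ nondeterministic bits, for computable $f$ and~$g$. Deciding whether a circuit has a satisfying assignment with exactly $q$ true inputs is W[P]-complete for the parameter~$q$~\cite{FG06}.

\section{$h$-Index}\label{sec:h}
Let $e(k)$ be the infimum of all $e\ge1$ such that \tclub is solvable in $O(n^e)$ time on graphs with $h$-index at most~$k$. This section proves the following unconditional statement.

\begin{theorem}\label{thm:main}
For every $k\ge7$,
\[
\sigma\cdot(\mu(k)+1)\le e(k)\le\mu(k)+1 ,
\]
and $\lim_{k\to\infty}e(k)/\mu(k)=\sigma$. In particular, $e(k)=\mu(k)+1$ holds for all $k\ge7$ if and only if the Circuit-SETH is true.
\end{theorem}

\subsection{Hardness}
We reduce from the following problem. Monotone circuits consist of binary AND and OR gates.

\decprob{Circuit Selection}{A monotone circuit $C$ whose inputs are partitioned into nonempty \emph{groups}.}{Can $C$ be satisfied by setting exactly one input of each group to true?}

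\begin{lemma}\label{lem:red}
Given $k\ge7$ and an instance $C$ of \csel with at most $\mu(k)$ groups, one can compute in $2^{O(k)}|C|$ time an equivalent instance $(G,\ell)$ of \tclub with $h$-index at most~$k$.
\end{lemma}
\begin{proof}
By adding groups with one unused input, assume that there are exactly $\mu(k)$ groups. The graph $G$ has an independent set $X$ of $k$ \emph{hubs}. Fix $x_0\in X$ and let $R:=X\setminus\{x_0\}$, so $|R|\ge6$. We specify every other vertex~$v$ by its \emph{defect} $D(v):=X\setminus N(v)$ and its \emph{outer neighbors}, the neighbors outside~$X$. We say that $u$ \emph{supplies} the hub $x$ if $x\notin D(u)$. Since $X$ is independent, the following holds.
\begin{enumerate}[label=(P\arabic*),series=props]
\item\label{p:supply} Let $v,x\in S$ with $x\in D(v)$. Then $v$ and $x$ are within distance two in $G[S]$ if and only if some outer neighbor of $v$ in $S$ supplies~$x$.
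\end{enumerate}
The plan is as follows. Distances between non-hubs will allow only one input per group to be selected. Property~\ref{p:supply} will evaluate the circuit. It has an effect only for hubs in the solution, so further circuits will force the required hubs into the solution.

\medskip\noindent\textbf{Selection gadget.}
There are exactly $\mu(k)$ sets $A_i\subseteq X$ of size $\lfloor k/2\rfloor$ that contain~$x_0$. Let $B_i:=X\setminus A_i$. For each input $z$ of group~$i$, add two adjacent \emph{selection vertices} $a_z$ and $b_z$ of types $A_i$ and~$B_i$, respectively. For $i\ne j$, the sets $A_i$ and $A_j$ share $x_0$. The sets $B_i,B_j\subseteq R$ intersect because $2\lceil k/2\rceil>|R|$. Finally, $A_i\cap B_j=A_i\setminus A_j\ne\emptyset$. Hence:
\begin{enumerate}[label=(P\arabic*),resume=props]
\item\label{p:groups} Selection vertices of different groups have a common neighbor in~$X$.
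\end{enumerate}
Call a nonempty set $D\subseteq X$ \emph{admissible} if $|D|\le\lfloor k/2\rfloor-1$, or if $D\subseteq R$ and $|D|\le\lceil k/2\rceil-1$. As $k\ge7$, all singletons and all nonempty subsets of $R$ with at most three elements are admissible. All vertices added below have admissible defects. Two admissible sets cannot cover $X$, and an admissible set contains no $A_i$ and no~$B_i$. Hence:
\begin{enumerate}[label=(P\arabic*),resume=props]
\item\label{p:adm} A vertex with admissible defect has a common neighbor in $X$ with every other non-hub.
\end{enumerate}

\noindent\textbf{Circuits.}
For each hub $x$ we define a monotone circuit $C_x$ whose inputs are selection vertices. The circuit $C_{x_0}$ arises from $C$ by replacing each input $z$ with $a_z\wedge b_z$. For the hubs $x\in R$, choose pairwise distinct indices $i(x)$ with $x\in B_{i(x)}$. For example, order $R$ cyclically and let $B_{i(x)}$ be the interval of length $\lceil k/2\rceil<|R|$ that starts at~$x$. Let $C_x$ be the disjunction of all $b_z$ with $z$ in group~$i(x)$.

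After deleting useless nodes and inserting copy gates, at linear cost, each $C_x$ has only the following nodes: inputs with one outgoing arc; AND and OR gates with two incoming arcs and one outgoing arc; and copy gates with one incoming arc and one or two outgoing arcs. The output is a gate whose only outgoing arc has no head.

\medskip\noindent\textbf{Relays.}
A \emph{relay} is a vertex $w$ whose defect is a three-element subset of $R$ with a distinguished element $y$, its \emph{key}. Each relay has a private \emph{battery} consisting of two vertices $\beta,\beta'$ and the edges $w\beta$ and $\beta\beta'$. We set $D(\beta)=\{y,y_1\}$ for some $y_1\in R\setminus D(w)$, and $D(\beta')=\{y_2\}$ for some $y_2\in R\setminus D(\beta)$. Thus $\beta$ and $\beta'$ supply each other's defects, and $\beta$ supplies all of $D(w)$ except the key.

\medskip\noindent\textbf{Circuit gadget.}
To represent $C_x$, choose five distinct hubs of $R\setminus\{x\}$ and call them $1,\dots,5$. These names are local to the gadget.
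\begin{itemize}
\item Each \emph{gate} is represented by a vertex with defect $\{1,2,3\}$.
\item For each \emph{input} $v$, choose $y\in(N(v)\cap R)\setminus\{4,x\}$ and $y'\in\{1,2\}\setminus\{y\}$. The hub $y$ exists, since $|N(v)\cap R|\ge2$ always and $|N(v)\cap R|\ge4$ if $x\in R$. Add a path $v,t,t'$ with new relays $t$ and~$t'$. The relay $t$ has key $y$, and $y'\notin D(t)$. The relay $t'$ has key $y'$, and $y\in D(t')$ and $4\notin D(t')$. The input is represented by~$t'$.
\item For each \emph{arc} from a node represented by $u$ to a gate $g$, add a path $u,w,w',g$ with new relays $w$ and~$w'$. If the arc has no head, omit~$g$. The relay $w$ has defect $\{1,2,4\}$ and key~$4$. The relay $w'$ has defect $\{3,4,j\}$ and key~$3$. Here $j=5$, except that the two arcs entering an AND gate have $j=1$ and $j=2$.
\end{itemize}
The \emph{predecessor} of a relay is the vertex before it on its path. Inspecting the defects gives the following.
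\begin{enumerate}[label=(P\arabic*),resume=props]
\item\label{p:relay} The key of a relay of $C_x$ lies in $R\setminus\{x\}$. It is supplied by the predecessor and by no other outer neighbor.
\item\label{p:gate} A neighbor of a gate on an outgoing arc supplies $3$, but neither $1$ nor~$2$. For an OR or copy gate, each neighbor on an incoming arc supplies both $1$ and~$2$. For an AND gate, one such neighbor supplies $1$ but not $2$, and the other supplies $2$ but not~$1$.
\end{enumerate}

\noindent\textbf{Tails and anchors.}
Let $M-1$ be the number of vertices constructed so far. Extend each $C_x$ by a \emph{tail}: its output arc now enters a path of $M$ copy gates, the last of which has an outgoing arc without head. Represent the new gates and arcs as above. Finally, for each admissible set~$D$ add $M$ disjoint edges $\alpha\alpha'$, where $D(\alpha)=D$ and $D(\alpha')$ is a singleton disjoint from~$D$. We call $\alpha$ a \emph{$D$-anchor}. Set $\ell:=|V(G)|-(M-1)$.

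The construction takes $2^{O(k)}|C|$ time. Gates, relays, and selection vertices have at most three outer neighbors and defects of size at least three. For $b_z$ this uses that the indices $i(x)$ are distinct. The vertices $\beta$ have two outer neighbors and defects of size two. All other non-hubs have one outer neighbor and a nonempty defect. So every non-hub has degree at most $k$, and the $h$-index is at most~$k$.

\medskip\noindent\emph{Claim.} $C$ is a yes-instance $\Leftrightarrow$ $G$ has a 2-club of size at least~$\ell$.

\medskip
``$\Rightarrow$'': Fix a satisfying selection, and let $a_z$ and $b_z$ be true exactly when $z$ is selected. Then every $C_x$ evaluates to true. Let $S$ consist of the hubs, all anchor edges, all batteries, the true selection vertices, the true gates, the relays of true inputs, and the relays of arcs that leave true nodes. All vertices added in the last step of the construction belong to $S$, so $|S|\ge\ell$.

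Two hubs have a common neighbor among the anchors with singleton defect. Two non-hubs of $S$ are within distance two by \ref{p:groups} and \ref{p:adm}, unless they are a pair $a_z,b_z$, which is adjacent. By \ref{p:supply}, it remains to check that the defect of each non-hub of $S$ is supplied within~$S$. The pairs $a_z,b_z$ and $\alpha,\alpha'$ and $\beta,\beta'$ supply each other. A relay is supplied by its predecessor and its battery. A true gate receives $3$ from an outgoing arc, and it receives $1$ and $2$ from its incoming arcs by~\ref{p:gate}.

\medskip
``$\Leftarrow$'': Let $S$ be a 2-club that omits fewer than $M$ vertices. Then $S$ contains a gate of each tail and a $D$-anchor for each admissible~$D$. Call a selection vertex true if it belongs to~$S$. We proceed in four steps.

\emph{At most one hub is missing from $S$.} Let $x,x'$ be distinct hubs. Partition $X\setminus\{x,x'\}$ into sets $D$ and $D'$ of sizes $\lfloor k/2\rfloor-1$ and $\lceil k/2\rceil-1$ with $x_0\notin D'$. Both sets are admissible. A $D$-anchor and a $D'$-anchor are nonadjacent, and their only common neighbors are $x$ and~$x'$. So $x\in S$ or $x'\in S$.

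\emph{If $x\in X$ and $R\setminus\{x\}\subseteq S$, then $C_x$ evaluates to true.} By \ref{p:supply} and \ref{p:relay}, if a relay of $C_x$ lies in $S$, then so does its predecessor. The hubs $1$ and $2$ lie in~$S$. Thus, by \ref{p:gate}, an AND gate in $S$ has both of its incoming neighbors in $S$, and any other gate in $S$ has at least one. By induction along a topological order, every node of $C_x$ whose representative lies in $S$ is true. This applies to a gate of the tail.

\emph{We have $R\subseteq S$.} Suppose that $x\in R\setminus S$. By the first two steps, $C_x$ is true, so $S$ contains a vertex $b_z$ of type $B_{i(x)}$. The set $D:=B_{i(x)}\setminus\{x\}$ is admissible. A $D$-anchor is not adjacent to $b_z$, and their only common neighbor is~$x$. This contradicts $x\notin S$.

\emph{The circuit $C$ has a satisfying selection.} By the last two steps, $C_{x_0}$ is true. So $C$ is satisfied by the set of all $z$ with $a_z,b_z\in S$. This set contains at most one input per group: for distinct $z,z'$ in the same group, $a_z$ and $b_{z'}$ are nonadjacent and have no common neighbor. Since $C$ is monotone, we may add an input from each group that is not yet represented.
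\end{proof}

With $q$ groups one can encode $q+1$ blocks of variables. This accounts for the additive one in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:enc}
Given $q\ge1$ and a circuit $\Phi$ with $p\ge1$ inputs and size $s$, one can compute in $O(2^{p/(q+1)}(s+q))$ time an instance of \csel with $q$ groups that is a yes-instance if and only if $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Split the variables into $q+1$ blocks of size at most $\lceil p/(q+1)\rceil$, the first being nonempty. For $i\le q$, group $i$ has one input for each assignment to block~$i$. For each literal over block $i$, build the disjunction of the assignments that make it true. Under any selection, these gates give the correct values of all literals of the first $q$ blocks. They also provide the constants $v\vee\neg v$ and $v\wedge\neg v$, where $v$ is a variable of the first block. By De Morgan's laws, $\Phi$ is a monotone circuit of size $O(s)$ in its literals. Take one copy of this circuit for each assignment to the last block, with the corresponding constants substituted, and output the disjunction of the copies.
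\end{proof}

\subsection{The Algorithm}
\begin{theorem}\label{thm:alg}
On graphs with $h$-index at most $k$, where $k\ge2$, \tclub can be solved in $2^{O(k^22^k)}\cdot n^{\mu(k)+1}$ time.\footnote{We have not optimized the first factor. The proof in~\cite{HKNS} also makes a local guess for each of up to $2^k$ classes.}
\end{theorem}
\begin{proof}
Let $H$ be the set of vertices of degree greater than $k$, so $|H|\le k$, and let $F:=G-H$. A ball of radius two in $F$ has at most $k^2+1$ vertices. Fix a maximum 2-club~$S$. Guess $X:=S\cap H$ and the set $\T$ of types, with respect to $X$, that occur in $S\setminus H$. There are at most $2^k2^{2^k}$ possibilities.

Two types in $\T$, possibly equal, are in \emph{conflict} if they are disjoint. A type in $\T$ is \emph{bound} if it is in some conflict, and \emph{free} otherwise. Let $K_1,\dots,K_c$ be the connected components of the conflict graph on the bound types.

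We claim that $c\le\mu(k)$. If $\emptyset\in\T$, then $c=1$. Otherwise, choose a conflicting pair $T_j,T_j'$ in each~$K_j$. Since different components have no conflicts between them,
\begin{equation}\label{eq:cross}
\text{for $i\ne j$, each of $T_i,T_i'$ intersects each of $T_j,T_j'$.}
\end{equation}
Regard $X$ as a subset of a $k$-element set. As $T_j'$ lies in the complement of $T_j$, the theorem of Katona, Kleitman, and Spencer proves the claim.

Next we guess the set $Z$ of vertices in $S\setminus H$ that have a bound type. For each $j$, guess one vertex of $Z$ with type in $K_j$, called a \emph{root}. This gives at most $n^c$ branches. Suppose that we know a vertex $u\in Z$ of type $T$, and that $T'$ is in conflict with~$T$. A path of length at most two in $G[S]$ from $u$ to a vertex of type $T'$ cannot use~$X$. So all vertices of $Z$ of type $T'$ lie in the ball of radius two around $u$ in~$F$, and we can guess this nonempty set among $2^{k^2+1}$ possibilities. Starting at the roots and following conflicts, we handle each bound type once. This includes the type of each root, since it has a conflict too. Given the roots, there are thus $2^{O(k^22^k)}$ possibilities for~$Z$. We discard guesses in which some vertex has the wrong type.

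Let $U$ be the set of all vertices of $F$ with a free type. Peel $(X,X\cup Z,U)$, and keep the result $W$ if it is a 2-club. A free type intersects every type in $\T$, so Observation~\ref{obs:peel} applies. Hence the correct branch yields a maximum 2-club.

Whether a vertex of $U$ must be deleted depends only on which of its at most $k$ neighbors are present. It needs to be tested again only when one of them is deleted. Peeling therefore takes $k^{O(1)}n$ time. Afterwards, only pairs within $X\cup Z$ can have distance more than two. We check them by $|X\cup Z|=2^{O(k)}$ breadth-first searches in a graph with $O(kn)$ edges. The total time is $2^{O(k^22^k)}n^{c+1}$.
\end{proof}

\subsection{The Optimal Exponent}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge7$. Theorem~\ref{thm:alg} gives $e(k)\le\mu(k)+1$. Lemma~\ref{lem:enc} with $q=\mu(k)$, followed by Lemma~\ref{lem:red}, reduces \csat to \tclub with $h$-index at most $k$ in $O(2^{p/(\mu(k)+1)}s)$ time. Thus an $O(n^e)$-time algorithm for \tclub solves \csat in $O(2^{ep/(\mu(k)+1)}s^e)$ time. This proves the lower bound.

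For the limit, let $\delta>\sigma$, and suppose that \csat is solvable in $O(2^{\delta p}s^a)$ time with $a\ge1$. Consider the algorithm of Theorem~\ref{thm:alg}, and encode subsets of balls as bit strings of length $k^2+1$. For fixed $k$, all guesses other than the roots then range over constantly many values. Fix these values. Whether a choice of roots leads to a 2-club of size at least $\ell$ is a function of at most $\mu(k)\lceil\log_2n\rceil$ bits, computable in polynomial time of degree independent of~$k$. By the standard simulation of algorithms by circuits, we can build a circuit for this function in $O(n^b)$ time, where $b$ is an absolute constant. Testing these circuits for satisfiability gives $e(k)\le\delta\mu(k)+ab$. Hence $\limsup_k e(k)/\mu(k)\le\delta$ for every $\delta>\sigma$.
\end{proof}

The two lemmas also give hardness under other assumptions.

\begin{corollary}
\tclub parameterized by the $h$-index is W[P]-complete.
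\end{corollary}
\begin{proof}
The algorithm of Theorem~\ref{thm:alg} shows membership, as its guesses take $O(k^22^k+\mu(k)\log n)$ bits. For hardness, let a circuit of size $s$ and a weight $q\ge1$ be given. Naming the $q$ true inputs in binary, and checking that the names are valid and distinct, gives an equivalent instance of \csat with $q\lceil\log_2s\rceil$ inputs and polynomial size. Apply Lemma~\ref{lem:enc} with $q$ groups, and then Lemma~\ref{lem:red} with the least $k\ge7$ such that $\mu(k)\ge q$. Both steps take polynomial time, and $k=O(\log(q+1))$.
\end{proof}

The \emph{satisfiability hypothesis} of Stearns and Hunt~\cite{SH90,MIT26} states that for no $\varepsilon>0$ can CNF formulas of length $L$ be decided in $O(2^{L^{1-\varepsilon}})$ time.

\begin{corollary}
Under the satisfiability hypothesis, there is no $\varepsilon>0$ such that \tclub is solvable in $2^{2^{O(k)}}\cdot n^{2^{(1-\varepsilon)k}}$ time, where $k$ is the $h$-index.
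\end{corollary}
\begin{proof}
Suppose there is such an algorithm, with first factor $O(2^{2^{ak}})$ for some $a\ge1$. For a formula of large length $L$, apply both lemmas with $k=\lfloor(\log_2L)/(2a)\rfloor$ and $q=\mu(k)$. Then $\log_2n\le L/\mu(k)+O(\log L)$. The logarithm of the total running time is $O(\sqrt L\log L+L\sqrt k\,2^{-\varepsilon k})=L^{1-\Omega(1)}$.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} starts at the right value of~$k$.

\begin{proposition}\label{prop:small}
For $2\le k\le6$, \tclub can be solved in $O(n^{\mu(k)})$ time on graphs with $h$-index at most~$k$.
\end{proposition}
\begin{proof}
We use the algorithm and notation of Theorem~\ref{thm:alg}. Choices of $(X,\T)$ with $c<\mu(k)$ are already handled fast enough, so let $c=\mu(k)$.

We claim that every free type $T$ has at least $k-2$ elements. For $k\le3$ this holds because $T\ne\emptyset$. For $k\ge4$ we have $c>1$, so the pairs in~\eqref{eq:cross} exist. As $T$ meets both $T_j$ and $T_j'$, we get $|T|\ge2$, which settles $k=4$. Let $k=5$ and suppose that $T=\{x,y\}$. We may assume $x\in T_j$ and $y\in T_j'$ for all~$j$. By~\eqref{eq:cross}, the sets $T_j\setminus\{x\}$ are pairwise incomparable subsets of a three-element set. So $c\le3<\mu(5)$, a contradiction. For $k=6$, apply Bollob\'as's inequality to the $20$ pairs $(T_j,T_j')$ and $(T_j',T_j)$. Every term is at least $1/20$, with equality only if both sets have size three. So all $20$ three-element subsets of a six-element set are bound types. Since $T$ meets each of them, $|T|\ge4$.

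By the claim, each vertex of $U$ has at most two neighbors in~$F$. Hence each component of $F[U]$ is a path or a cycle, joined to the rest of $F$ by at most two edges. Peeling acts on these components independently. Its outcome on a component depends only on which of the at most two outside neighbors in $F$ belong to~$Z$. In $O(n)$ total time, precompute the at most four outcomes for each component, the number of survivors of each type in each outcome, and the totals for $Z=\emptyset$.

Any guess $Z$ is adjacent to only $O(1)$ components. So in constant time we can count the vertices of each type in $W$, and test any given vertex for membership in~$W$. The counts give $|W|$ and decide whether two vertices of $X$ have a common neighbor in $W\setminus X$. A pair involving a vertex of $Z$ is checked by inspecting the at most $k$ neighbors of that vertex. Each of the $O(n^c)$ branches thus takes constant time.
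\end{proof}

\section{Degeneracy}\label{sec:deg}
We first show that in a 3-degenerate 2-club, constantly many vertices connect all the others.

\begin{lemma}\label{lem:three}
There is a constant $c_0$ such that every 3-degenerate graph of diameter at most two has a set $X$ of at most $c_0$ vertices with the following property. Any two vertices outside $X$, not necessarily distinct, have a common neighbor in~$X$.
\end{lemma}
\begin{proof}
Order the vertices so that the set $L(v)$ of later neighbors of each vertex $v$ has at most three elements. Call $K$ a \emph{core} if there are $23$ vertices $v$, its \emph{witnesses}, whose sets $L(v)$ pairwise intersect in exactly~$K$. Then $|K|\le3$, and $K$ lies after all its witnesses. Moreover, a set of at most three elements that is disjoint from $K$ meets $L(v)$ for at most three witnesses~$v$.

\medskip\noindent\emph{Claim.} Any two cores, not necessarily distinct, intersect.

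\medskip
Suppose that $K_1$ and $K_2$ are disjoint cores with witness sets $V_1$ and~$V_2$. Call a vertex $u$ \emph{early} if it precedes at least $19$ vertices of $V_1$ and at least $19$ vertices of~$V_2$. Call it \emph{bad} if it is early and $L(u)$ is disjoint from $K_1$ or from~$K_2$. By symmetry, assume that the fourth vertex of $V_1$ is not later than the fourth vertex of~$V_2$. Then the first four vertices of $V_1$ are early. At most three of them have a later neighbor in $K_2$, so a bad vertex exists.

Let $u$ be the first bad vertex, say with $L(u)\cap K_i=\emptyset$. Consider the at least $19$ vertices $w\in V_i$ after~$u$. At most $12$ of them lie in $L(u)\cup\bigcup_{v\in L(u)}L(v)$. At most three satisfy $L(w)\cap L(u)\ne\emptyset$, and at most three lie in $K_{3-i}$. Choose a vertex $w$ with none of these properties. Then $w$ is not adjacent to $u$, and the two have no common neighbor after~$u$. Since the diameter is at most two, they have a common neighbor $u'$ before $u$. In particular, $u'$ is early and $\{u,w\}\subseteq L(u')$.

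We have $u\notin K_1\cup K_2$, because $u$ precedes witnesses of both cores. We have $w\notin K_i$, because $w$ is a witness of $K_i$, and $w\notin K_{3-i}$ by its choice. So $L(u')$ has at most one element in $K_1\cup K_2$, and it misses one of these disjoint sets. Thus $u'$ is bad, contradicting the choice of~$u$. This proves the claim.

\medskip
Let $X_1$ be the set of vertices $v$ for which $L(v)$ contains no core. No $23$ vertices of $X_1$ have equal sets $L(v)$, or sets that form a sunflower. By the Erd\H os--Rado lemma, $|X_1|$ is bounded by a constant.

We finish with a standard reduction of intersecting families. Start with the family of all cores. While it contains a sunflower of four distinct sets, replace these by their common intersection. The new set is nonempty. It also intersects every other member, because a set of size at most three that meets all four sets meets their intersection. The family shrinks in each step, so the process ends. It ends with an intersecting family of constant size, again by the Erd\H os--Rado lemma, and every core contains one of its members. Let $X_2$ be the union of this family and $X:=X_1\cup X_2$. For $u,v\notin X$, the sets $L(u)$ and $L(v)$ contain members of the family, so they intersect within~$X_2$.
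\end{proof}

\begin{theorem}
\tclub is polynomial-time solvable on graphs with degeneracy at most three.
\end{theorem}
\begin{proof}
Try all vertex sets $X$ of size at most $c_0$ and all families $\T$ of nonempty, pairwise intersecting subsets of~$X$. Let $U$ be the set of vertices outside $X$ with type in $\T$, and peel $(X,X,U)$. Return the largest 2-club found. For a maximum 2-club $S$, consider the set $X$ that Lemma~\ref{lem:three} gives for $G[S]$, and the family $\T$ of types in $S\setminus X$. By Observation~\ref{obs:peel}, this branch yields a 2-club containing~$S$.
\end{proof}

The next theorem shows that the value three is best possible unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}
\tclub is NP-hard on graphs with degeneracy at most four.
\end{theorem}
\begin{proof}
We reduce from the NP-hard \textsc{Maximum Edge Biclique} problem~\cite{Pee03}. It asks whether a bipartite graph $(V_1,V_2,E)$ has a complete bipartite subgraph with at least $r$ edges.

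Create four hubs $h_1,h_2,x_1,x_2$ with the edges $h_1h_2$ and $x_1x_2$. Add $V_1\cup V_2$ as an independent set, and join each vertex of $V_i$ to $h_i$ and~$x_i$. Let $q:=|V_1|+|V_2|+1$. For each $uv\in E$, add $q$ \emph{connectors} adjacent to $u$, $v$, $h_1$, and~$h_2$. Let $M-1$ be the number of vertices so far. For each hub $y$, add $M$ \emph{$y$-anchors} adjacent to the three other hubs. Set $\ell:=4M+4+qr$. The order connectors, $V_1\cup V_2$, anchors, hubs shows that the graph is 4-degenerate. We prove that the two instances are equivalent.

``$\Rightarrow$'': Take all hubs and anchors, the vertices of the biclique, and the connectors of its edges. These are at least $\ell$ vertices. Two hubs share an anchor. Two non-hubs share a hub, unless they lie in $V_1$ and $V_2$, in which case they share a connector. Anchors and vertices of $V_1\cup V_2$ reach their nonadjacent hubs over $h_1h_2$ and $x_1x_2$. A connector reaches $x_i$ over its neighbor in~$V_i$.

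``$\Leftarrow$'': A 2-club $S$ of size at least $\ell$ omits fewer than $M$ vertices, so it contains anchors of all four kinds. The only common neighbors of an $h_1$-anchor and an $h_2$-anchor are $x_1$ and $x_2$, so some $x_i$ lies in~$S$. The only common neighbor of $x_i$ and an $x_i$-anchor is $x_{3-i}$. Hence $x_1,x_2\in S$. A connector in $S$ must reach both, so its neighbors in $V_1$ and $V_2$ lie in~$S$. Vertices of $V_1\cap S$ and $V_2\cap S$ can have only connectors as common neighbors, so these two sets form a biclique. If it has $r'$ edges, then $\ell\le|S|\le4M+4+(q-1)+qr'$, which gives $r'\ge r$.
\end{proof}

\section{$h$-Index and Degeneracy Combined}\label{sec:both}
The vertices in Lemma~\ref{lem:red} have many neighbors among the hubs. The next theorem shows that this is unavoidable, and it answers the question of~\cite{HKNS}.

\begin{theorem}\label{thm:both}
On graphs with $h$-index $k\ge2$ and degeneracy $d$, \tclub can be solved in $2^{O(k^22^k)}\cdot n^{\binom{2d-1}{d}+1}$ time. In particular, for constant $d$ it is fixed-parameter tractable with respect to~$k$.
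\end{theorem}
\begin{proof}
We change only the choice of roots in Theorem~\ref{thm:alg}. Let $Y$ be the set of vertices outside $H$ with more than $d$ neighbors in~$H$. Counting the edges of $G[H\cup Y]$ gives $(d+1)|Y|\le d(|H|+|Y|)$, so $|Y|\le dk\le k^2$. If a component $K_j$ contains a type of size greater than $d$, we choose its root in~$Y$. All these choices together cost a factor of at most $k^{2\cdot2^k}$.

Let $c'$ be the number of remaining components. If $\emptyset\in\T$, then $c'\le1$. Otherwise, by~\eqref{eq:cross}, Bollob\'as's inequality applies to their $2c'$ pairs $(T_j,T_j')$ and $(T_j',T_j)$. All these sets have size at most $d$, so $2c'\le\binom{2d}{d}$. In both cases $c'\le\binom{2d-1}{d}$, and the running time follows.
\end{proof}

The exponent $\Theta(4^d/\sqrt d)$ is optimal up to a constant factor whenever $\sigma>0$.

\begin{proposition}
Let $d\ge7$ and $t:=d-7$. If \tclub is solvable in $O(n^e)$ time, $e\ge1$, on $d$-degenerate graphs with $h$-index at most $2d-7$, then $e\ge\sigma\cdot\bigl(15\binom{2t}{t}+1\bigr)$.
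\end{proposition}
\begin{proof}
We modify Lemma~\ref{lem:red} for $k=7$ so that it handles $15\binom{2t}{t}$ groups. Along with $X$, create an independent set $X'$ of $2t$ vertices that is completely joined to~$X$. Index the groups by the pairs $(i,Y)$, where $i\le\mu(7)=15$ and $Y$ is a $t$-element subset of~$X'$. For an input $z$ of group $(i,Y)$, join $a_z$ to $A_i\cup Y$ and $b_z$ to $B_i\cup(X'\setminus Y)$. The circuits $C_x$ with $x\in R$ use the groups $(i(x),Y_0)$ for a fixed~$Y_0$. The rest of the construction is unchanged.

In the forward direction, add $X'$ to~$S$. Every vertex outside $X$ has a neighbor in $X$, so it is within distance two of each vertex of~$X'$. Selection vertices of different groups still have a common neighbor, now in $X\cup X'$, because $Y\setminus Y'\ne\emptyset$ for distinct $t$-element sets $Y,Y'$. The backward direction is unchanged: gates, relays, and anchors have no neighbors in $X'$, and $a_z$ and $b_{z'}$ have no common neighbor for distinct $z,z'$ in one group.

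All vertices outside $X\cup X'$ have degree at most $7+t=d$. Once they are removed, the vertices of $X'$ have degree seven. So the graph is $d$-degenerate, and its $h$-index is at most $7+2t=2d-7$. The bound on $e$ follows from Lemma~\ref{lem:enc} as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
For $h$-index $k\ge7$, the best exponent for \tclub is $\mu(k)+1$ under the Circuit-SETH, and it is $(\sigma+o(1))\mu(k)$ without any assumption. For the degeneracy, the border of NP-hardness lies between three and four. Some questions remain. First, what are $e(4)$, $e(5)$, and $e(6)$? Proposition~\ref{prop:small} gives linear time for $k\le3$, but only the upper bounds $3$, $4$, and $10$ for these three values. Second, our algorithm for degeneracy three has a very large exponent, and it would be useful to have a practical one. Third, can the constant-factor gap in the exponent of Theorem~\ref{thm:both} be closed? Finally, we do not know the corresponding exponents for $s$-clubs with $s\ge3$.

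\end{document}
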